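# A Genus-Zero Criterion for Hypergeometric Systems of Mixed Type: Completion of the Jacobi–Laguerre–Hermite Scheme and Exclusion of Distinct Gaussian Centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed-type multiple orthogonal systems with $q$ fixed rows and freely chosen exponential or power columns are classified according to whether their polynomial components are holonomic in the multi-index. Every terminating hypergeometric formula with a fixed number of summation indices has this property. It holds for two generic columns if and only if the rows have genus zero: after multiplication by a polynomial, their transforms are $gR_j(w)$, where the $R_j$ are polynomials and $g,w$ satisfy first-order equations of index at most $q$. It then holds for any number of columns. For exponential columns the rows are arbitrary. For power columns their Mellin transforms are assumed to satisfy linear difference equations and a nonperiodicity condition.

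Consequently, neither the Gaussian system of Daems and Kuijlaars nor the enlarged Jacobi and Laguerre families admit such formulas. This answers negatively the principal open problem of Mañas on the Askey scheme of mixed type. The criterion also identifies the families that must be added to the exponential side of that scheme.

## 1. Introduction

The Askey scheme [8] is accompanied by characterization theorems, beginning with those of Bochner [2] and Meixner [13], which explain why the list of classical families ends. For mixed-type orthogonality, Mañas [11, 12] has constructed a scheme of Jacobi, Laguerre and Hermite systems. Each pairs $q$ special rows with any number of columns $x^{\xi_i}$ or $e^{\xi_ix}$, and each has terminating hypergeometric components.

The Gaussian system of Daems and Kuijlaars [5], with entries $e^{-(x-c_j)^2}e^{\xi_ix}$ and distinct centres $c_j$, is missing from this scheme. It describes non-intersecting Brownian paths with several initial and final points. It is observed in [12, Section 6] that this system is a limit of Jacobi and Laguerre families in which a beta parameter or a scale changes from row to row. Finding terminating hypergeometric formulas for those families is posed there as the principal open problem.

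This article determines which rows can have such formulas. Only the following consequence of a formula is used: the components satisfy a linear recurrence in the degree with polynomial coefficients. Theorem 2.3 shows that this happens exactly when the transforms of the polynomial combinations of the rows form, up to bounded codimension, complete linear series on a rational curve.

For power columns, only a single gamma quotient multiplied by polynomials survives. For exponential columns there is more freedom, because the coordinate $w$ on the curve need not be the Laplace variable. The Gaussian system and the enlarged families fail the criterion.

The closest characterization is due to Wolfs [16], who determined the multiple orthogonal polynomial ensembles of derivative type. His weights correspond to $w=z$ below. There the derivative structure is the hypothesis, whereas here the structure has to be recovered from a recurrence of unknown order.

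The proof measures the degree of the components in one column parameter. This is suggested by the height estimates of Bombieri and Cohen [3] for Padé approximants of algebraic functions, and by algebraic entropy [1]. Lemma 5.3 adapts the invariant-subspace argument of Shidlovskii's lemma [14], with the column parameters replacing the independent variable. Lemma 6.1 uses the containment theorem of [6, 7] in the manner of the Waldschmidt–Skoda degree bound.

Section 2 states the classification, and Section 3 proves its sufficiency part. Sections 4–7 prove necessity: heights grow linearly, this forces a dependence between columns, the dependence produces a curve, and a degree count determines its genus. Section 8 treats the excluded families.

## 2. Mixed-type systems and their classification

### 2.1. Transforms and normality

The rows $U_1,\dots,U_q$ are complex measures, continuous or discrete. Two kinds of columns are considered.

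* **Case E.** The columns are $e^{\xi_ix}$, the transforms $\Lambda_j(z)=\int e^{zx}\,dU_j(x)$ converge in an open strip $\Omega$, and $\vartheta=\partial_z$.
* **Case P.** The columns are $x^{\xi_i}$ on $(0,\infty)$, the transforms $\Lambda_j(z)=\int x^z\,dU_j(x)$ converge in a right half-plane $\Omega$, and $\vartheta f(z)=f(z+1)$.

Put
$$F_{qk+j}=\vartheta^k\Lambda_j,\qquad W_N=\operatorname{span}(F_1,\dots,F_N),\qquad W=\bigcup_NW_N .$$
The $F_a$ are assumed linearly independent, since otherwise all large moment determinants vanish.

In case E let $K=\mathbb C(F_a/F_1:a\ge1)$. This field is stable under $\partial=\partial_z$, and nothing more is assumed. In case P let $K=\mathbb C(z,F_a/F_1:a\ge1)$, and assume:

* **(P1)** the $\mathbb C(z)$-span $V$ of $W$ has finite dimension;
* **(P2)** every element of $K$ of period one is constant.

Condition (P1) says that each $\Lambda_j$ satisfies a linear difference equation with polynomial coefficients. It makes the shift bijective on $V$, and hence an automorphism $\sigma$ of $K$. Condition (P2) holds if the $F_a/F_1$ are quotients of bounded analytic functions in a right half-plane, because the points $z_0+\mathbb N$ violate the Blaschke condition. This includes all rows of bounded support. By (P2), every nonzero power of $\sigma$ has fixed field $\mathbb C$.

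For $B\in\mathbb C[x]^q$, write $B(\vartheta)\Lambda=\sum_jB_j(\vartheta)\Lambda_j$. The $i$-th column gives the functional $\mu_i(B)=(B(\vartheta)\Lambda)(\xi_i)$. Let $\mathcal P_N$ be the span of the vectors $x^ke_j$ with $qk+j\le N$. Thus $\deg B_j<m_j$ on $\mathcal P_N$, where $(m_j)$ is the step-line index of length $N$. For $n\in\mathbb N_0^p$, define
$$\mathcal B(n,N)=\{B\in\mathcal P_N:\ \mu_i(x^lB)=0\ \text{ for } l<n_i,\ 1\le i\le p\}.$$

The system is called *normal* if $\mathcal B(n,|n|)=0$ for every $n$. In that case $\mathcal B(n,|n|+1)$ is spanned by one vector $B_n$. There is also a vector $A_n\ne0$, unique up to a factor, with $\deg A_{n,i}<n_i$ and $\sum_i\mu_i(A_{n,i}B)=0$ on $\mathcal P_{|n|-1}$.

A subset of $\Omega^p$ is *thin* if it lies in a countable union of proper analytic subsets. Its real points then have Lebesgue measure zero. The Wronskian and Casoratian criteria give
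$$\operatorname{Wr}(f_1,\dots,f_k):=\det[\vartheta^lf_a/F_1]_{0\le l<k,\,1\le a\le k}\neq0 \tag{2.1}$$
for linearly independent $f_a\in W$. Imposing the conditions one node at a time, it follows that the system is normal outside a thin set of nodes $\xi$.

### 2.2. Holonomic systems and rows of genus zero

A sequence of polynomial vectors $Y_t(x)$ is *P-recursive* if, for large $t$,
$$\sum_{s=0}^Tc_s(t,x)Y_{t+s}(x)=0, \tag{2.2}$$
where the $c_s$ are polynomials and $c_T\ne0$. A *ray* is a sequence $n=n^0+t\nu$, with $n^0\in\mathbb Z^p$, $\nu\in\mathbb N^p$ and $q\mid|\nu|$.

**Definition 2.1 (Holonomic vectors).** The $B$-vectors of a normal system are *holonomic* if, along every ray, they become P-recursive after multiplication by suitable nonzero constants. The same definition applies to the $A$-vectors.

Terminating sums of proper hypergeometric terms over a fixed number of indices are P-recursive [15], and so are their sums and products. Hence every formula built from terminating ${}_rF_s$, Kampé de Fériet or Srivastava–Daoust series with hypergeometric prefactors, as in [11, 12], gives holonomic vectors. Parameters and arguments may depend on the nodes in any way, and the common normalization is arbitrary.

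The degree of a rational function or Laurent series will mean its order of growth at infinity. In case E, a *first-order pair* consists of meromorphic functions $g\ne0$ and $w$, with $w$ nonconstant, such that
$$w'=\rho(w),\qquad g'=b(w)g,\qquad \rho,b\ \text{rational}.$$
Its *index* is $\beta_\infty+\sum_a\beta_a$, where $a$ runs over the finite poles of $\rho$ and $b$, and
$$\beta_a=\max(-\operatorname{ord}_ab,\ 1-\operatorname{ord}_a\rho),\qquad \beta_\infty=\max(0,\ \deg b,\ \deg\rho-1).$$
In case P, a first-order pair has $w=z$ and $Q(z)g(z+1)=P(z)g(z)$, with nonzero polynomials $P,Q$. Its index is $\max(\deg P,\deg Q)$. Up to a periodic factor, $g$ is then $c^z$ times a quotient of gamma functions.

**Definition 2.2 (Rows of genus zero).** The rows have *genus zero* if there are a first-order pair $(g,w)$ of index at most $q$, a polynomial $\varphi\ne0$, and polynomials $R_j$ such that
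$$\varphi(\vartheta)\Lambda_j=g\,R_j(w),\qquad 1\le j\le q. \tag{2.3}$$

**Theorem 2.3 (Classification).** *In each of the cases E and P, the following statements are equivalent.*

1. *For $p=2$, the $A$-vectors or the $B$-vectors are holonomic on a set of nodes that is not thin.*
2. *The rows have genus zero.*
3. *For every $p$, both the $A$-vectors and the $B$-vectors are holonomic outside a thin set of nodes.*

Two columns are needed in (1). With one column, Gaussian rows with distinct centres give the classical multiple Hermite polynomials, although Corollary 8.1 shows that these rows do not have genus zero.

### 2.3. The Hermite–Padé lattice

The following construction applies to functionals $\mu_i$ over any field $\mathbb F$ of characteristic zero. Polynomials act on functionals by $(u\mu)(B)=\mu(uB)$. Put
$$S_{ji}=\sum_{k\ge0}\mu_i(x^ke_j)x^{-k-1},\qquad \mathcal L=\{(B,BS-C):B\in\mathbb F[x]^q,\ C\in\mathbb F[x]^p\}.$$
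The coefficient of $x^{-l-1}$ in $(BS)_i$ is $\mu_i(x^lB)$. The *extension* of $B$ is the pair $(B,C)$ in which $C$ is the polynomial part of $BS$.

For $|n|=N$, set
$$\|(B,R)\|=\max_{i,j}\{\deg B_j-m_j,\ \deg R_i+n_i\}.$$
By lattice reduction [9], $\mathcal L$ has a basis $Y_1,\dots,Y_{p+q}$ such that
$$\Big\|\sum_su_sY_s\Big\|=\max_s(\deg u_s+\kappa_s),\qquad \kappa_1\le\dots\le\kappa_{p+q},\qquad \sum_s\kappa_s=0 .$$
The $\kappa_s$ are the successive minima. Their sum vanishes because $\mathcal L$ has constant determinant and $|n|=N$. For $-\min m_j\le c\le\min n_i$,
$$\mathcal B(n-c\mathbf 1,N+cq)\cong\{Y\in\mathcal L:\|Y\|<c\}\quad\text{has dimension}\quad\sum_s\max(c-\kappa_s,0). \tag{2.4}$$

For a normal system all $\kappa_s$ vanish. The vectors
$$B_{n-\mathbf 1+je_1},\qquad 0\le j<p+q, \tag{2.5}$$
have distinct last nonzero coordinates, so they form a basis of $\mathcal B(n-\mathbf 1,N+q)$. Their extensions therefore give a basis of $\mathcal L$. If $N=qm$, then $q$ of them have independent coefficient vectors at $x^m$, since $\dim\mathcal B(n-\mathbf 1,N)=p$.

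A recurrence (2.2) for vectors satisfying a growing number of conditions in every column also holds for their extensions. Indeed, $\sum_sc_sC_{t+s}$ is then a polynomial of negative degree for large $t$.

The next lemma is a form of Mahler's duality [10].

**Lemma 2.4 (Duality).** *The $A$-vectors are holonomic if and only if the $B$-vectors are.*

*Proof.* Let $|n|=N+1$, let $A=A_n$, and let $E$ be the polynomial part of $SA$. For $B\in\mathcal B(n-\mathbf 1,N+q)$, the polynomial
$$BE-CA=B(E-SA)+(BS-C)A$$
has negative degree and vanishes. Thus $(E,-A)$ is orthogonal to the extensions of $B_{n-\mathbf 1+je_1}$, $0\le j\le p+q-2$.

These extensions are part of a basis of $\mathbb F[x]^{p+q}$, so $(E,-A)$ is a polynomial multiple of their cofactor vector. The multiplier is constant, since dividing by it would otherwise contradict normality. Cofactors of P-recursive sequences are P-recursive. The converse follows by transposing $S$ and using the vectors $A_{n+\mathbf 1-je_1}$. ∎

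## 3. Systems with rows of genus zero

### 3.1. Explicit forms

Assume (2.3), and put $e=\max\deg R_j$ and $w_i=w(\xi_i)$. Define
$$Q_m=\prod_a(w-a)^{m\beta_a},\qquad \Pi_n=\prod_i(w-w_i)^{n_i}\qquad\text{in case E},$$
$$Q_m=\prod_{l<m}Q(z+l),\qquad \Pi_n=\prod_i\prod_{l<n_i}(z-\xi_i-l)\qquad\text{in case P}.$$
Let $\mathcal E_m$ be the space of functions $gR(w)/Q_m$ with $R$ a polynomial of degree at most $e+qm$. The bound on the index gives $\mathcal E_m+\vartheta\mathcal E_m\subset\mathcal E_{m+1}$. Hence
$$\varphi(\vartheta)W_{q(m+1)}\subset\mathcal E_m\quad\text{has the constant codimension}\quad r=e+1-q. \tag{3.1}$$

After a thin set is discarded, the system is normal, the $w_i$ are finite and distinct, and $g,w',Q_m$ are finite and nonzero at the nodes. In case P the same is required of all the points $\xi_i+l$.

**Proposition 3.1 (Closed formulas in case E).** *Suppose that $\varphi=1$ and $e=q-1$, and let $N=q(m+1)$. For $|n|=N-1$ and $|n|=N+1$, respectively,*
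$$B_n(\vartheta)\Lambda=\frac{g\,\Pi_n}{Q_m},\qquad \sum_iA_{n,i}(x)e^{\xi_ix}=\sum_i\operatorname*{Res}_{z=\xi_i}\frac{e^{xz}Q_m\,w'}{g\,\Pi_n}.$$
*For $|n|=N$, the moment determinant is a nonzero constant, independent of $\xi$, times*
$$\prod_i\Big(\frac{g(\xi_i)}{Q_m(w_i)}\Big)^{n_i}\rho(w_i)^{\binom{n_i}2}\prod_{i<j}(w_j-w_i)^{n_in_j}.$$

*Proof.* Here $W_N=\mathcal E_m$. This gives the first formula and reduces the determinant to a confluent Vandermonde determinant in $w$. Pairing the residue formula with the row combination whose transform is $gR/Q_m$ gives the sum of the finite residues of $R\,dw/\Pi_n$. This sum is zero, because $\deg R\le\deg\Pi_n-2$. ∎

**Example 3.2.** The four families of [12] have genus zero with $w=z$. Other coordinates give further families, all covered by Proposition 3.1.

* The positive rows $(\pi x)^{-1/2}e^{-1/(4x)}$ and $\operatorname{erfc}(1/(2\sqrt x))$ on $(0,\infty)$ have transforms $g$ and $gw$, where $w=(-z)^{-1/2}$ and $g=we^{-1/w}$. Here $\rho=w^3/2$ and $b=(w+w^2)/2$, so the index is two.
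* The rows on $\mathbb Z$ with Bessel masses $I_k(2a)$ and $I_{k-1}(2a)$, $a>0$, have $w=e^z$, $g=e^{a(w+1/w)}$ and index two.
* A natural exponential family with Laplace transform $g$ and polynomial variance function of degree $q+1$ has index $q$, with $w=g'/g$. The transforms $g,gw,\dots,gw^{q-1}$ qualify whenever the resulting $F_a$ are independent.

### 3.2. Holonomy

**Proposition 3.3 (Sufficiency).** *Statement (2) of Theorem 2.3 implies statement (3).*

*Proof.* *Components of the functions in $\mathcal E_m$.* By (3.1), the $\mathbb C[\vartheta]$-module $\bigcup_m\mathcal E_m/\varphi(\vartheta)W$ has finite dimension. It is killed by some polynomial $\psi\ne0$. Define $G(f)\in\mathbb C[x]^q$ by
$$\psi(\vartheta)f=G(f)(\vartheta)\Lambda .$$
Then $G(\vartheta f)=xG(f)$.

If $\varphi(\vartheta)B(\vartheta)\Lambda\in\mathcal E_m$, then $\deg B\le m+r$. Otherwise its images under $1,\vartheta,\dots,\vartheta^r$ would be independent in $\mathcal E_{m+r}/\varphi(\vartheta)W_{q(m+r+1)}$, contrary to (3.1). Hence $\deg G(f)\le m+O(1)$ on $\mathcal E_m$.

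*A P-recursive spanning set.* Along a ray, put $m=\lfloor|n|/q\rfloor$, $d=\deg\varphi$ and $\chi=\psi\varphi$. The function $\varphi(\vartheta)B_n(\vartheta)\Lambda$ is a linear combination of
$$f_{t,j}=g\,w^j\,\Pi_{n-d\mathbf 1}/Q_m,\qquad 0\le j\le J:=e+qm-|n|+pd,$$
and $J$ is independent of $t$. So $\chi B_n$ is a combination of the vectors $G_{t,j}=G(f_{t,j})$. These are independent for large $t$, because an element of $\mathcal E_m$ killed by $\psi(\vartheta)$ and satisfying $\deg\psi$ conditions at $\xi_1$ is zero.

The $(T+1)^2$ quotients $\vartheta^af_{t+s,j}/f_{t,j}$, $0\le a,s\le T$, are rational in $t$ and $w$. Over a common denominator, their numerators have degree $O(T)$ in $w$. As in Sister Celine's method, they are dependent over $\mathbb C(t)$ for large $T$. Applying $G$ shows that $G_{t,j}$, and hence its extension, is P-recursive.

*Selection of the combination.* A combination $G$ of the $G_{t,j}$ satisfies the moment conditions of index $n-(\deg\chi)\mathbf 1$. By (2.4), it is a multiple of $\chi B_n$ exactly when its extension is divisible by $\chi$ and $G/\chi\in\mathcal P_{|n|+1}$.

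These are boundedly many linear conditions on highest coefficients and on Taylor coefficients at the roots of $\chi$. Such coefficients are P-recursive, since P-recursiveness is preserved by differentiation, by specialization of $x$, and by reversal of polynomials whose degree bound is linear in $t$.

The resulting matrix has $J+1$ columns and rank $J$. Its cofactor vectors are P-recursive, lie in its kernel, and are not all zero for any large $t$. A fixed generic combination of them is nonzero for every large $t$. Thus the $B$-vectors are holonomic, and Lemma 2.4 applies. ∎

Since (3) trivially implies (1), it remains to deduce (2) from (1). From now on $p=2$.

## 4. From holonomy to linear growth of heights

Let $K_1,K_2$ be the copies of $K$ in independent variables $z_1,z_2$, and let $\mathbb K=K_1K_2$. The *universal system* is the normal system over $\mathbb K$ with
$$\mu_i(x^ke_j)=F_{qk+j}(z_i)/F_1(z_i).$$

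When $K$ is finitely generated over $\mathbb C$, fix a smooth projective model $X$, with a projective embedding, and put $D=\dim X$. The height of a nonzero tuple over $K$ is
$$h(a)=-\sum_Z\deg Z\cdot\min_i\operatorname{ord}_Za_i\ \ge0,$$
where $Z$ runs over the prime divisors of $X$.

On $\mathbb K=\mathbb C(X\times X)$ the same formula is used with $K_1$ as the field of constants. The sum then runs over the prime divisors dominating the first factor, and the degree is that of the generic fibre. Heights are invariant under scaling. They extend to any finitely generated extension of $\mathbb K$, once a transcendence basis has been adjoined to the constants [4, Chapter 1]. A polynomial vector has the height of its tuple of coefficients.

The moments satisfy
$$h(1,F_2/F_1,\dots,F_N/F_1)=O(N). \tag{4.1}$$
In case E, they are polynomials of degree $O(N)$ in the generators of a finitely generated $\partial$-stable ring. In case P, their coordinates in a basis of $V$ have numerators and a common denominator of degree $O(N)$.

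Consider the following property of the rows.

**(L)** *The field $K$ is finitely generated, and the universal vectors satisfy $h(B_n)=O(|n|)$ along every ray.*

**Proposition 4.1 (Linear growth).** *Statement (1) of Theorem 2.3 implies (L).*

*Proof.* By Lemma 2.4, the $B$-vectors are holonomic at some $\xi$ where no nonzero element of the countable ring $\mathbb Q[F_a(z_1),F_a(z_2):a\ge1]$ vanishes. Up to column factors, the system at $\xi$ and the universal system are scalar extensions of the same system. Over a common extension field, suitable multiples of the universal $B$-vectors, and their extensions, therefore satisfy recurrences (2.2).

*Finite generation.* Take the $q+2$ rays given by (2.5) with $n=t\nu$ and $|n|=qm$. The coefficients of their recurrences and finitely many initial terms generate a field containing the coefficients of all later extensions. A choice of $q$ extensions gives polynomial matrices $\mathbf B,\mathbf C$ with $\mathbf B^{-1}=O(x^{-m})$, whence
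$$S=\mathbf B^{-1}\mathbf C+O(x^{-m}).$$
All moments lie in that finitely generated field. So $K$ is finitely generated over $\mathbb C$.

*Heights.* Let $\gamma$ be the tuple of all coefficients in (2.2). For each valuation, Gauss's lemma gives
$$\operatorname{ord}Y_{t+T}\ge\min_{s<T}\operatorname{ord}Y_{t+s}+\operatorname{ord}\gamma-\operatorname{ord}c_T(t,\cdot),$$
and $\operatorname{ord}\gamma\le\operatorname{ord}c_T(t,\cdot)$. Summing over the valuations, each new term increases the joint height of the terms of the sequence by at most $h(\gamma)$. ∎

Only (L) is used in Sections 5–7.

## 5. The zeros of the two-column determinant

Fix a ray $n=t\nu$ with $\varepsilon=\nu_2/|\nu|\le1/(3q)$. Write $N=|n|=qm$ and $k=n_2=\varepsilon N$. Let $\tau\in\mathbb K$ be the moment determinant of index $n$. Let $H(k,N)$ be the height of the tuple of all $\operatorname{Wr}(F_{a_1},\dots,F_{a_k})$ with $a_i\le N$. By (4.1), $H(k,N)=O(N^2)$.

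A *correspondence* is a prime divisor $\Gamma\subset X\times X$ dominating both factors. Its function field $\mathbb C(\Gamma)$ contains $K_1$ and $K_2$ and is generated by them. The functionals $\mu_i$ therefore reduce to $\mathbb C(\Gamma)$, and each of them alone remains normal.

The *depth* of $\Gamma$ is $\max_s|\kappa_s|$ for the reduced system at the index $n$. By (2.4) and $\sum\kappa_s=0$, the corank of the reduced moment matrix is at least the depth. Hence so is $\operatorname{ord}_\Gamma\tau$.

**Lemma 5.1 (Total degree).** *One has $H(k,N)=\sum_\Gamma\deg\Gamma\cdot\operatorname{ord}_\Gamma\tau$, summed over the correspondences.*

*Proof.* The other divisors in the product formula for $\tau$ are the $X\times Z$. It suffices to show that $\operatorname{ord}_{X\times Z}\tau$ is the least order along $Z$ of the Wronskians defining $H$.

Recombine the $k$ conditions at $z_2$ so that they are regular and independent along $Z$. This subtracts that least order from the order of $\tau$. At a general point of $Z$, their kernel is an $n_1$-dimensional subspace of $W_N$, whose Wronskian in $z_1$ is nonzero by (2.1). The new determinant is thus a unit along $X\times Z$. ∎

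**Lemma 5.2 (Small depth).** *For $1\le c\le k$, the correspondences of depth at most $c$ contribute $O(cN)$ to this sum, uniformly in $c$.*

*Proof.* Let $M$ be the matrix of the conditions defining $\mathcal B(n-c\mathbf 1,N+cq)$. Over $\mathbb K$, its kernel has dimension $e=c(q+2)$. A basis $\mathbf Y$ is obtained by multiplying the vectors (2.5) by $1,x,\dots,x^{c-1}$. By (L), each basis vector has height $O(N)$.

Let $E$ consist of $2e$ further functionals: the last $2cq$ coordinates, and the moments $\mu_i(x^lB)$ with $n_i-c\le l<n_i+c$. For each set $I$ of $e$ of them, let $\tau_I$ be the determinant of $M$ with the rows $E_I$ adjoined. The tuple $(\tau_I)_I$ is proportional to $(\det E_I\mathbf Y)_I$, so its height is $O(cN)$ by (4.1). One of its entries is $\pm\tau$.

If $\Gamma$ has depth at most $c$, then (2.4) shows that, modulo $\Gamma$, the rows of $M$ are independent and $M,E$ have no common kernel. Thus $\min_I\operatorname{ord}_\Gamma\tau_I=0$. By the product formula,
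$$h((\tau_I)_I)=\sum\deg\Gamma\cdot\big(\operatorname{ord}_\Gamma\tau-\min_I\operatorname{ord}_\Gamma\tau_I\big),$$
summed over all divisors dominating the first factor. Every term is nonnegative, which proves the bound. ∎

A correspondence is called *resonant* if $u_1\mu_1=u_2\mu_2$ for some nonzero $u_1,u_2\in\mathbb C(\Gamma)[x]$ and if, in case P, it is fixed by a nonzero power of $\sigma_1\sigma_2$. Here $\sigma_i$, like $\partial_i$, acts on $K_i$. These operators are regular on a product of open subsets of $X$, so $\partial_i$ preserves the local ring of every correspondence and $\sigma_i$ permutes the correspondences.

**Lemma 5.3 (Large depth).** *In case E, a correspondence of depth greater than $q+1$ is resonant. In case P, the same holds if it is fixed by $\sigma_1^{a_1}\sigma_2^{a_2}$, with $0<\max|a_i|\le A$, and has depth greater than $2A(q+1)$.*

*Proof.* Put $\mathbb F=\mathbb C(\Gamma)$.

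*An operator on the lattice.* In case E, some nonzero combination $a_1\partial_1+a_2\partial_2$, with $a_i\in\mathbb F$, is tangent to $\Gamma$ and gives a derivation $\mathfrak d$ of $\mathbb F$. In case P, let $\mathfrak d$ be the automorphism of $\mathbb F$ induced by $\sigma_1^{a_1}\sigma_2^{a_2}$.

In both cases $a_1a_2\ne0$. If, say, $a_1=0$, then $K_1$ consists of constants for $\mathfrak d$. The Wronskian or Casoratian criterion makes $K_1$ and $K_2$ linearly disjoint over $\mathbb C$ in $\mathbb F$, contrary to $\dim\Gamma=2D-1$.

Let $\mathfrak d$ act on coefficients. Then $\mathfrak d\mu_i=J_i\mu_i$, where $J_i=a_ix+b_i$ in case E and $J_i=b_ix^{a_i}$ in case P, with $b_i\in\mathbb F$. In the latter case $b_i\ne0$, and negative moments are defined by $\sigma^{-1}$. Put $J=\operatorname{diag}(J_1,J_2)$. In case E the matrix $\mathfrak dS-SJ$ is constant in $x$, and in case P the matrix $x^A((\mathfrak dS)J^{-1}-S)$ is polynomial. Therefore the operator
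$$T(B,R)=(\mathfrak dB,\ \mathfrak dR-RJ),\qquad\text{respectively}\qquad T(B,R)=x^A(\mathfrak dB,\ (\mathfrak dR)J^{-1}), \tag{5.1}$$
maps $\mathcal L$ into itself. It raises the norm by at most $1$, respectively $2A$.

By the hypothesis on the depth, some gap $\kappa_{s+1}-\kappa_s$ exceeds this number. The $\mathbb F(x)$-span $\mathcal H$ of $Y_1,\dots,Y_s$ is then stable under $T$, and
$$\kappa_1+\dots+\kappa_s<0. \tag{5.2}$$
Let $\mathcal H_B\subset\mathbb F(x)^q$ be the first projection of $\mathcal H$, and let $\mathcal H_R=\{R:(0,R)\in\mathcal H\}\subset\mathbb F(x)^2$.

*Splitting.* The claim is that
$$R\cdot u=0\qquad\text{for all }(B,R)\in\mathcal H,\quad u\in\mathcal H_R^\perp. \tag{5.3}$$
The space $\mathcal H_R^\perp$ is stable under $u\mapsto\mathfrak du+Ju$, respectively $u\mapsto J\mathfrak du$. Being zero, a line or the whole plane, it is spanned by vectors $u$ that are mapped to multiples $\lambda u$. In case E, $\deg\lambda=1$. In case P, $\deg\lambda=a_i$ whenever $u_i\ne0$.

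For such a vector, $\ell(B)=R\cdot u$ is a well-defined $\mathbb F(x)$-linear map from $\mathcal H_B$ to $\mathbb F((1/x))$. It satisfies
$$\mathfrak d(\ell(B))=\ell(\mathfrak dB)+\lambda\ell(B),\qquad\text{respectively}\qquad\mathfrak d(\ell(B))=\lambda\,\ell(\mathfrak dB).$$
If $\ell\ne0$, the maximum $\omega$ of $\deg\ell(B)-\deg B$ over $B\neq0$ is finite. The first identity gives $\omega+1\le\omega$. The second gives $\omega=\omega+\deg\lambda$, since $\mathfrak d$ permutes $\mathcal H_B$ and preserves degrees. Both are impossible, so (5.3) holds. In particular, $BSu$ is rational for $B\in\mathcal H_B$ and $u\in\mathcal H_R^\perp$.

*Degrees.* Put $s'=\dim\mathcal H_B$. After a unimodular change of $Y_1,\dots,Y_s$, the last $s-s'$ vectors have the form $(0,R)$ with $R$ polynomial. Let $I\subset\{1,2\}$ index a nonzero maximal minor of these vectors $R$. Its product with a nonzero maximal minor of the remaining $B$-parts is a nonzero polynomial. It is also an $s\times s$ minor of $Y_1,\dots,Y_s$, up to a constant. Thus (5.2) gives
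$$\sum_{i\in I}n_i-s'm\le\kappa_1+\dots+\kappa_s<0 .$$

It follows that $s'\ge1$ and $\mathcal H_R^\perp\ne0$. The space $\mathcal H_R^\perp$ contains no coordinate vector $e_i$. Otherwise a nonzero polynomial vector $B$ would satisfy $\mu_i(x^lB)=0$ for all $l$, contrary to the normality of one column. So $\mathcal H_R^\perp$ is spanned by a vector $u$ with $u_1u_2\ne0$, and $I=\{1\}$ may be taken.

Then $s'm>n_1\ge(q-1)m$, whence $s'=q$. Therefore $Su$ is rational, and clearing denominators gives the required relation between $\mu_1$ and $\mu_2$. In case P, moreover, $a_1=\deg\lambda=a_2$. ∎

**Proposition 5.4 (Nonresonant zeros).** *The nonresonant correspondences contribute $O(N)$ to $H(k,N)$ in case E, and $O(N^{7/4})$ in case P.*

*Proof.* Case E follows from Lemmas 5.2 and 5.3. In case P put $c=\lceil N^{3/4}\rceil$ and $A=\lceil C_0N^{5/8}\rceil$, with $C_0$ a large constant. Let $\Gamma$ have depth greater than $c$.

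For $|a_i|\le A$, the map $\sigma_1^{a_1}\sigma_2^{a_2}$ identifies the function field of $\Gamma$ with that of its translate. The second formula in (5.1) then embeds each of the two lattices in the other and raises norms by at most $2A$. So the successive minima change by at most $2A$, and the translate has depth at least $c/2$ for large $N$.

If the translates with $0\le a_1,a_2\le A$ were distinct, Lemma 5.1 would give $H(k,N)\ge A^2c/2\ge C_0^2N^2/2$. This is false for large $C_0$. Two translates therefore coincide, and Lemma 5.3 shows that $\Gamma$ is resonant. Lemma 5.2 completes the proof. ∎

## 6. Reduction to a curve

The following result is used: if $\mathfrak a$ is an ideal in a regular Noetherian ring containing a field, and its associated primes have height at most $D$, then $\mathfrak a^{(Dj)}\subset\mathfrak a^j$ for all $j$ [7, Theorem 1.1(a)]. The exponent in parentheses denotes the symbolic power.

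**Lemma 6.1 (Lower bounds).** *In case E, $H(k,N)/N\to\infty$. In case P, if $r=\dim V$ and $\varepsilon\le1/(2r)$, then $H(k,N)\ge kN/(2r)$.*

*Proof.* *Case E.* Fix a finite linear projection $\pi:X\to\mathbb P^D$, with affine coordinates $y_1,\dots,y_D\in K$. Choose a very general $z_0\in\Omega$, and let $P_0$ be its image in $X$. Then $\pi$ is étale at $P_0$, all $y_i$ and $F_a/F_1$ are regular there, and no $\operatorname{Wr}(F_1,\dots,F_k)$ vanishes there.

Fix $l$. Let $I_l\subset\mathcal O_{X,P_0}$ be the ideal of elements that vanish to order at least $l$ at $z_0$ as functions of $z$. Let $\alpha_l$ be the least degree of a nonzero polynomial in $y_1,\dots,y_D$ lying in $I_l$. Since the $y_i$ are algebraically independent, $\alpha_l\to\infty$ as $l\to\infty$.

Take independent $f_1,\dots,f_k\in W_N$ vanishing to order at least $N-k$ at $z_0$. For large $N$, every entry of their Wronskian lies in $I_l$, so the Wronskian lies in $I_l^k$. It is the local equation at $P_0$ of an effective divisor of degree $H(k,N)$.

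The push-forward of this divisor by $\pi$ has the same degree. Since $\pi$ is étale at $P_0$, its equation lies in $\mathfrak a^{(k)}$, where $\mathfrak a$ is the homogeneous ideal of the point scheme defined by $I_l$ in $\mathbb P^D$. This ideal is primary of height $D$. The containment theorem gives
$$H(k,N)\ge\lfloor k/D\rfloor\,\alpha_l,$$
and $l$ is arbitrary.

*Case P.* Let $v_1,\dots,v_r$ be a $\mathbb C(z)$-basis of $F_1^{-1}V$, and write
$$[\vartheta^lF_a/F_1]_{l<k,\,a\le N}=\sum_bv_bM_b(z),$$
with matrices $M_b$ over $\mathbb C(z)$.

The generic points of very general linear curve sections of $X$ define points of $X$ over $\overline{\mathbb C(z)}$. The values of $(v_b)$ at these points span $\overline{\mathbb C(z)}^{\,r}$. Indeed, their span is Galois-stable, and a relation over $\mathbb C(z)$ valid on all these curves would hold on $X$. Choose $r$ points with independent values.

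At each chosen point, the row space of the matrix has height at most $H(k,N)$, heights being normalized over $\mathbb C(z)$ and taken on Plücker coordinates. The sum of these $r$ row spaces is the sum of the row spaces of the $M_b$. Heights of subspaces are subadditive under sums and unchanged by passing to the annihilator [4, Section 2.8]. Hence the common kernel of the $M_b$ has height at most $rH(k,N)$ and dimension at least $N-rk\ge N/2$.

The degrees in a reduced polynomial basis add up to the height. The kernel therefore contains a nonzero polynomial vector of degree $d\le2rH(k,N)/N$. Its coefficients give $f_0,\dots,f_d\in W_N$, not all zero, with
$$\sum_jz^jf_j(z+l)=0,\qquad 0\le l<k.$$
By (2.1), the span of the $f_j$ has dimension greater than $k$. Thus $d\ge k$. ∎

For a polynomial $\varphi\ne0$, let $K_\varphi$ be the field generated over $\mathbb C$ by the quotients of elements of $\varphi(\vartheta)W$.

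**Proposition 6.2 (The curve).** *For some $\varphi$, the field $K_\varphi$ has transcendence degree one.*

*Proof.* By Lemmas 5.1 and 6.1 and Proposition 5.4, there is a resonant correspondence $\Gamma$.

*Choice of $\varphi$.* Let $\mu$ be the universal column over $K$, and let derivations act on the values of functionals. The $K[x]$-module
$$\mathcal N=K[x]\mu+\sum_{\delta\in\operatorname{Der}_{\mathbb C}K}K[x]\,\delta\mu$$
is finitely generated. Let $\varphi\in K[x]$ be the monic annihilator of the torsion submodule of $\mathcal N/K[x]\mu$.

In case E, $\partial\mu=(x-F_1'/F_1)\mu$ and $\partial\delta\mu=[\partial,\delta]\mu+\delta\partial\mu$. So $\partial$ acts on the quotient and preserves its torsion. Hence $\varphi\mid\partial\varphi$, and $\partial\varphi=0$.

In case P, $\sigma\mu$ is a scalar multiple of $x\mu$, and $\sigma\delta\mu=(\sigma\delta\sigma^{-1})\sigma\mu$. Thus $\sigma\mathcal N=x\mathcal N$, and $\sigma$ acts bijectively on the quotient once $x$ is inverted. Hence $\sigma\varphi=\varphi$. In both cases $\varphi\in\mathbb C[x]$.

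*Derivations along $\Gamma$.* Let $\mathbb F=\mathbb C(\Gamma)$, and let $\delta$ be a derivation of $\mathbb F$ over $K_1$. Differentiating $u_1\mu_1=u_2\mu_2$ gives
$$u_1u_2\,\delta\mu_2=(u_2\,\delta u_1-u_1\,\delta u_2)\mu_2 .$$
So $\delta\mu_2$ is torsion modulo $\mathbb F[x]\mu_2$. Torsion commutes with the extension $K_2\subset\mathbb F$, and therefore $\varphi\,\delta\mu_2=u\mu_2$ for a polynomial $u$. No nonzero polynomial kills $\mu_2$, so
$$\frac u\varphi=\frac{\delta u_1}{u_1}-\frac{\delta u_2}{u_2}.$$
The left side has poles only at complex numbers. The right side is regular at every complex number and bounded at infinity. Thus $u/\varphi\in\mathbb F$, and $\delta(\varphi\mu_2)$ is a scalar multiple of $\varphi\mu_2$.

Consequently $\delta$ kills $K_\varphi\subset K_2$. These derivations form a space of dimension $D-1$, and they are determined by their restrictions to $K_2$. So $K_\varphi$ has transcendence degree at most one. It is not $\mathbb C$, because $W$ has infinite dimension. ∎

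Property (L) passes to the rows $\varphi U_j$. If $\widetilde B_n$ is their $B$-vector, then $\varphi\widetilde B_n$ is, up to a factor, the only combination of the $B_{n+je_1}$, $0\le j\le q\deg\varphi$, that is divisible by $\varphi$. Cramer's rule gives it height $O(|n|)$. The new field $K$ is the function field of a curve, as verified next, and heights on that curve are proportional to their pullbacks to $X$.

In case E the new field is $K_\varphi$. Further factors $\psi$ can decrease it only by a bounded index. Indeed, the linear series $(\varphi\psi)(\vartheta)W_N$ has degree at least $[K_\varphi:K_{\varphi\psi}](N-1)$ on the curve of $K_\varphi$. By (4.1) it has degree at most $CN+O(1)$, with $C$ independent of $\psi$. After choosing $\psi$ with maximal index and replacing the rows, it may be assumed that
$$X\text{ is a curve, and }K_u=K\text{ for every nonzero }u\in\mathbb C[x]. \tag{6.1}$$

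In case P the new field is $K_\varphi(z)$. The element $z$ is algebraic over $K_\varphi$, since otherwise $\varphi(\vartheta)W$ would span an infinite-dimensional space over $\mathbb C(z)$. The branch points of $K_\varphi(z)$ over the affine $z$-line form a finite set invariant under translation, so there are none. After replacing the rows, it may be assumed that
$$K=\mathbb C(z). \tag{6.2}$$

## 7. The genus and the index

Assume (6.1) or (6.2). The results of Section 5 apply to the new rows.

**Lemma 7.1 (Resonant zeros).** *One has $H(k,N)\le k(N-k)+o(N^2)$.*

*Proof.* By Proposition 5.4, it suffices to bound the resonant contribution by $n_1n_2$.

*Case P.* A resonant correspondence is invariant under a diagonal translation, so it is a line $z_2=z_1+c$. Up to a common factor, $W_N$ has a basis of polynomials of distinct degrees. Apart from factors in one variable, $\tau$ is therefore the Vandermonde determinant of the $N$ points $z_i+l$ times a symmetric polynomial whose leading form is a multiple of a Schur polynomial. That form is nonzero at $(1,\dots,1)$, so the symmetric polynomial vanishes identically on no such line. The Vandermonde determinant contributes $n_1n_2$.

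*Case E.* The order of $\tau$ along the diagonal is $n_1n_2$, since its leading Taylor coefficient there is a nonzero multiple of $\operatorname{Wr}(F_1,\dots,F_N)$. It remains to show that every resonant $\Gamma$ is the diagonal.

The pairs $(u_1,u_2)$ with $u_1\mu_1=u_2\mu_2$ form a free $\mathbb C(\Gamma)[x]$-module of rank one. Applying the derivation $\mathfrak d$ of Lemma 5.3 to a generator gives $u_i\mid\mathfrak du_i$. The constants of a nonzero derivation on the curve $\Gamma$ are complex numbers. The relation can thus be written
$$u_1\mu_1=\gamma u_2\mu_2,\qquad u_1,u_2\in\mathbb C[x]\ \text{monic},\quad\gamma\in\mathbb C(\Gamma)^*.$$
Taking quotients of values and using (6.1) shows that $K_1=K_2$ inside $\mathbb C(\Gamma)$. So $\Gamma$ is the graph of an automorphism $\alpha$, and iteration gives
$$u_1^j\mu=\gamma_j\,u_2^j\,\alpha^j(\mu),\qquad j\ge1 .$$

Suppose that $\alpha$ has infinite order. Fix $J$ and a general point $P\in X$, and take $f\in W_N\setminus\{0\}$ such that $f/F_1$ vanishes to order at least $N-1$ at $P$. By the last relation, the nonzero function $u_2^J(\vartheta)f/F_1$ vanishes to order at least $N-O(1)$ at $J$ distinct points of the orbit of $P$. For large $J$ this contradicts (4.1).

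Hence $\alpha^j$ is the identity for some $j$. Then $u_1^j=u_2^j$, so $u_1=u_2$, and $\alpha$ is the identity on $K_{u_1}=K$. ∎

In both cases an integer $\iota$ will now be constructed such that
$$H(k,N)\ge\iota km-Ck^2, \tag{7.1}$$
with $C$ independent of $\varepsilon$. Lemma 7.1 then gives $\iota/q-C\varepsilon\le1-\varepsilon$. Since $\varepsilon$ can be arbitrarily small, $\iota\le q$.

**Proposition 7.2 (Exponential columns).** *In case E, the rows have genus zero.*

*Proof.* Identify $W$ with $F_1^{-1}W\subset K$, so that $\vartheta=\partial+b_0$ with $b_0=F_1'/F_1$. At a point $P\in X$ with local parameter $y$, put
$$\beta_P=\max(0,\ 1-\operatorname{ord}_P\partial y,\ -\operatorname{ord}_Pb_0).$$
This number is unchanged if $F_1$ is multiplied by a nonzero element of $K$. If $\operatorname{ord}_Pf=j$, then $\vartheta f/f=j\,\partial y/y+b_0+O(\partial y)$. So $\vartheta$ lowers the order by at most $\beta_P$. If $\beta_P>0$, it lowers it by exactly $\beta_P$, except for at most one value of $j$.

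Let $\Sigma$ be the finite nonempty set of points at which $W$ has poles of unbounded order, and put $\iota=\sum_{P\in\Sigma}\beta_P$. The polar divisor $\Delta_N$ of $W_N$ has degree at most $\iota m+O(1)$.

*The index.* By definition,
$$H(k,N)=\sum_{P}\ \max_{f_1,\dots,f_k\in W_N}\big(-\operatorname{ord}_P\operatorname{Wr}(f_1,\dots,f_k)\big). \tag{7.2}$$
The order of a Wronskian at $P$ is at least $\sum_a\operatorname{ord}_Pf_a+\binom k2(\operatorname{ord}_P\partial y-1)$, with equality when the orders of the $f_a$ are distinct.

At $P\in\Sigma$, fix $f\in W$ whose order is below the exceptional value, and use $k$ consecutive functions $\vartheta^jf$ ending at $j=m-O(1)$. The corresponding term of (7.2) is at least $\beta_Pkm-Ck^2$. At all other points use $F_1,\dots,F_k$. By the product formula, these terms add up to at least $\sum_{P\in\Sigma}\operatorname{ord}_P\operatorname{Wr}(F_1,\dots,F_k)\ge-Ck^2$. This proves (7.1), and so $\iota\le q$.

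It follows that $N-1\le\deg\Delta_N\le N+O(1)$. The codimension of $W_N$ in the Riemann–Roch space $L(\Delta_N)$ is therefore bounded by a constant $r$.

*The genus.* Let $\mathsf g$ be the genus of $X$, and take $\varepsilon<1/(r+2)$. Write $o_0(P)<o_1(P)<\cdots$ for the vanishing orders of the series $W_N$ at $P$. The Plücker formula reads
$$H(k,N)=k\deg\Delta_N+k(k-1)(\mathsf g-1)-\sum_P\sum_{a<k}(o_a(P)-a).$$
For large $N$, the Riemann–Roch theorem gives two facts.

* The space $L(\Delta_N)$ attains every order below $k+r$ at each point. Hence $o_a(P)-a\le r$ for $a<k$.
* It maps onto the first $k$ Taylor coefficients at any $r+1$ points simultaneously. Hence the inner sum is nonzero at no more than $r$ points.

Thus $H(k,N)\ge k(N-k)+\mathsf gk^2-O(N)$, and Lemma 7.1 gives $\mathsf g=0$.

*The normal form.* Write $K=\mathbb C(w)$, with the pole of $w$ in $\Sigma$. Choose $g\in F_1K$ so that $W/g$ has least order zero at every point outside $\Sigma$, and so that the $\Lambda_j/g$ are regular at the finite points of $\Sigma$. Then $\Lambda_j=gR_j(w)$ with polynomials $R_j$, and $\vartheta$ acts on $W/g$ as $\rho(w)\partial_w+b(w)$ with $\rho,b$ rational.

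Let $P\notin\Sigma$. Since the codimension is bounded, $W/g$ attains all large orders at $P$. If $\beta_P\ge2$, one could start from an order not congruent to the exceptional value modulo $\beta_P$ and obtain unbounded poles. So $\beta_P\le1$, and $\rho$ is regular at $P$. Applying $\vartheta$ to an element of order zero shows that $b$ is regular too. All finite poles of $\rho$ and $b$ therefore lie in $\Sigma$, and the index of $(g,w)$ is at most $\iota\le q$. ∎

**Proposition 7.3 (Power columns).** *In case P, the rows have genus zero.*

*Proof.* By (6.2), $b_0=\vartheta F_1/F_1$ is rational. Let $G$ be a product of $c^z$ and of factors $\Gamma(z+a)^{\pm1}$ with $\vartheta G/G=b_0$. For $f\in V$ and $\zeta\in\mathbb C$, let $o_\zeta(f)$ be the order of $Gf/F_1$ at $\zeta$. Then $o_\zeta(\vartheta f)=o_{\zeta+1}(f)$.

Along a class modulo $\mathbb Z$, the order of any $f\ne0$ is zero far to the right. Far to the left it equals a number $o^-$ independent of $f$. Let $o\le\min(0,o^-)$ be the least order attained in that class by $W_q$. Only finitely many classes have $o\ne0$. Put
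$$g=\frac{F_1}{G}\,c^z\prod_{\text{classes}}\frac{\Gamma(z+a)^{-o}}{\Gamma(z+a')^{\,o^--o}},$$
where $-a$ and $-a'$ lie in the class, far to the right and far to the left, respectively. Each $\Lambda_j/g$ is rational and has no finite pole, so it is a polynomial. Since $\deg b_0=-\sum o^-$, the pair $(g,z)$ has index
$$\iota=\sum_{\text{classes}}(o^--o)+\max(0,\deg b_0).$$

To prove (7.1), use (7.2) with the Wronskians replaced by $\omega=\det[\vartheta^lf_a/\vartheta^lF_1]$. This changes them by a common factor only.

In a class with $o<o^-$, take $f\in W_q$ attaining the order $o$, and let $\zeta_*$ be the leftmost point where it does so. For $m-k-O(1)$ points $\zeta$ of the class, the functions $\vartheta^{\zeta_*-\zeta-j}f$, $0\le j<k$, belong to $W_N$, and $F_1$ has order $o^-$ at $\zeta,\dots,\zeta+k-1$. The coefficients of order $o$ of these functions at these $k$ points form a triangular matrix with nonzero diagonal. Each such $\zeta$ thus contributes at least $k(o^--o)$.

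If $\deg b_0>0$, use $\vartheta^jF_1$, $m-k\le j<m$, at infinity. Their quotients by $F_1$ have the distinct degrees $j\deg b_0$, so this point contributes at least $km\deg b_0-Ck^2$.

At all remaining points use $F_1,\dots,F_k$. The corresponding $\omega$ has $O(k^2)$ zeros, so these points contribute at least $-Ck^2$. This proves (7.1), and hence $\iota\le q$. ∎

Propositions 4.1, 6.2, 7.2 and 7.3 show that (1) implies (2). Together with Proposition 3.3, this proves Theorem 2.3.

## 8. The Gaussian system and the enlarged families

**Corollary 8.1 (Distinct Gaussian centres).** *Let $q\ge2$, and let $c_1,\dots,c_q$ be any distinct real numbers. The rows $e^{-(x-c_j)^2}$ do not have genus zero. For almost every $(\xi_1,\xi_2)\in\mathbb R^2$, neither the $A$-vectors nor the $B$-vectors of $[e^{-(x-c_j)^2}e^{\xi_ix}]_{j,i}\,dx$ are holonomic.*

*Proof.* Here $\Lambda_j=\sqrt\pi\,e^{c_jz+z^2/4}$, and $\varphi(\partial)\Lambda_j/\Lambda_j$ is a polynomial of degree $\deg\varphi$. Every $K_\varphi$ thus contains a nonconstant rational function of $z$ and a nonzero rational multiple of $e^{(c_2-c_1)z}$. These are algebraically independent, whereas (2.3) implies $K_\varphi\subset\mathbb C(w)$. Theorem 2.3 applies. ∎

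For the next statement, consider polynomially independent rows with
$$\Lambda_j(z)=\lambda_j^{\,z}\,\frac{\prod_{h=1}^{s}\Gamma(z+a_{j,h})}{\prod_{h=1}^{s'}\Gamma(z+b_{j,h})},\qquad\lambda_j>0 .$$
This covers the Jacobi rows of [12] with a beta parameter varying from row to row, and the Laguerre rows with distinct scales.

**Corollary 8.2 (Negative solution of the problem in [12]).** *Suppose that some quotient $\Lambda_j/\Lambda_1$ is not rational. Then, for almost every admissible real pair $(\xi_1,\xi_2)$, neither the $A$-vectors nor the $B$-vectors are holonomic. This applies whenever two scales differ, or one parameter differs between two rows by a noninteger while the others differ by integers.*

*Proof.* Condition (P1) is clear. By Stirling's formula, each $\Lambda_j/\Lambda_1$ is a quotient of bounded analytic functions in a right half-plane, so (P2) holds. Since $\varphi(\vartheta)\Lambda_j$ is a nonzero rational multiple of $\Lambda_j$, equation (2.3) would make every $\Lambda_j/\Lambda_1$ rational. ∎

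A formula for $p\ge2$ columns specializes to two columns by setting $n_3=\dots=n_p=0$. Hence none of these families has terminating hypergeometric formulas with a fixed number of summation indices, for any $p\ge2$.

## 9. Conclusions and outlook

For power columns and rows satisfying (P1) and (P2), the gamma quotients of [11, 16] exhaust the holonomic systems, up to the polynomials in (2.3). For exponential columns, the scheme of [12] is completed by allowing every first-order pair of index at most $q$. When $q=1$, the normal form in Proposition 7.2 has polynomials $\rho,b$ with $\deg\rho\le2$ and $\deg b\le1$, which are the equations of the Meixner class. The proof also shows that the conditions of Theorem 2.3 are equivalent to the growth property (L).

Three questions remain outside the theorem. It does not describe the thin set of special nodes. It does not exclude expansions whose number of summation indices grows with the degree, such as sums over partitions. Finally, it is not decided here whether (P1) follows from the holonomy of the components.
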